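# The bicrossed product of two pre-subgroups, by factorization

Claude

*Autonomous unpublished manuscript*

**Résumé :** Nous donnons une démonstration courte du théorème de Baaj, Blanchard et Skandalis sur le biproduit croisé de deux pré-sous-groupes. Elle repose sur une factorisation de l'unitaire multiplicatif.

**Abstract:** Two pre-subgroups at maximal distance split a finite dimensional multiplicative unitary into a product $V=XY$ of two unitaries. A short computation shows that $\widehat YX$ is again multiplicative. This proves the bicrossed product theorem of Baaj, Blanchard and Skandalis, with a closed formula for the new unitary.

&nbsp;

In this note we give a short proof of the principal construction of Baaj, Blanchard and Skandalis [2, th. 6.2]. It extends the bicrossed product of a matched pair of finite groups (*cf.* [6, 8, 9]) to all finite dimensional Kac algebras.

Let $V$ be a multiplicative unitary of multiplicity $1$ on a Hilbert space $\mathcal H$ of dimension $n$. A *pre-subgroup* is a suitably normalized vector $f$ with $V(f\otimes f)=f\otimes f$. It determines two spaces of operators, $A_{f,f}$ and $B_{f,f}$. The theorem concerns two pre-subgroups such that $\langle f,g\rangle=n^{-1/2}$. It asserts that there is a unique multiplicative unitary $W$ of multiplicity $1$, with fixed vector $g$ and cofixed vector $f$, whose two algebras are $A_{f,f}$ and $B_{g,g}$.

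In [2], $W$ is defined by its matrix coefficients. Its multiplicativity is deduced from a characterization of dual pairs of Hopf algebras (*loc. cit.* §2), whose hypotheses are checked by a description of commutants (4.8) and a series of trace computations (6.3 to 6.11). A second argument, outlined in §7 there, goes through Ocneanu's theorem on inclusions of depth 2. More recently, Li [7] has attached a quasi-Hopf algebra to every coideal subalgebra of a finite dimensional Hopf algebra, by reconstruction from a dual tensor category, and has determined when its associator is trivial. That work is over an arbitrary field, so the involution plays no part in it.

We proceed differently. The duality between the two algebras of $V$ splits as a tensor product of two smaller dualities. If $X$ and $Y$ are their canonical elements, then $V=XY$, and this identity forces $X$ and $Y$ to be unitary. We put

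$$W=\widehat Y X,$$

where $T\mapsto\widehat T$ is the operation taking $V$ to its dual. The two algebras and the fixed and cofixed vectors are read off this formula, and the pentagon equation is checked directly. We need neither the characterization theorem, nor subfactors, nor categories. We do not even need to know beforehand that $A_{f,f}$ and $B_{g,g}$ are algebras.

The shape of the formula comes from the bicrossed products of [3, §8] (see also [10]), where the two factors are built from multiplicative unitaries given in advance. The identity $V=XY$ is the operator form of the convolution identity for cross product Hopf algebras (*cf.* [4, 5, 7]), and our proposition 3.2.a) is related to [2, lemme 6.8]. The elementary facts in paragraph 2 and lemma 3.1 are due to [2]. We prove them again, partly by the same arguments, so that we rely only on the general theory of [3]. Our contribution is the unitary factorization 3.3 and the computation 4.2.

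The first paragraph recalls the general theory, and the second establishes what we need about one pre-subgroup. We factorize $V$ in the third paragraph and prove the theorem in the fourth. The fifth contains some complements.

## 1. Preliminaries.

**Notation.** — Scalar products are linear in the second variable. We write $\omega_{\xi,\eta}=\langle\xi,\cdot\,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. For a unit vector $\xi$, $\theta_\xi$ is the orthogonal projection onto $\mathbf C\xi$. The flip of $\mathcal H\otimes\mathcal H$ is $\Sigma$, and $\tau=n^{-1}\mathrm{Tr}$.

A unitary $V\in\mathcal L(\mathcal H\otimes\mathcal H)$ is *multiplicative* if $V_{12}V_{13}V_{23}=V_{23}V_{12}$. A vector $\xi$ is *fixed* (resp. *cofixed*) if $V$ is the identity on $\xi\otimes\mathcal H$ (resp. on $\mathcal H\otimes\xi$). The *multiplicity* is the dimension of the space of fixed vectors, and we assume that it equals $1$. Put $L(\omega)=(\omega\otimes\mathrm{id})(V)$ and $\rho(\omega)=(\mathrm{id}\otimes\omega)(V)$, and let $S$ and $\widehat S$ be the ranges of $L$ and $\rho$.

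**1.1.** — We use the following standard facts ([3], mainly §§4 and 6).

a) $S$ and $\widehat S$ are unital $*$-subalgebras of $\mathcal L(\mathcal H)$. They are Kac algebras with Haar state $\tau$, for the coproducts $\delta(x)=V(x\otimes1)V^*$ and $\widehat\delta(y)=V^*(1\otimes y)V$. The antipode $\kappa:L(\omega)\mapsto(\omega\otimes\mathrm{id})(V^*)$ is an involutive $*$-antiautomorphism of $S$ which reverses $\delta$.

b) The formula $\beta(x,\rho(\omega))=\omega(x)$ defines a nondegenerate pairing of $S$ with $\widehat S$, and $\beta(x,yy')=(\beta\otimes\beta)(\delta(x),y\otimes y')$. The operator $V$ is its canonical element: $V=\sum y_i\otimes x_i$ for any dual bases $(x_i)$ and $(y_i)$.

c) The cofixed vectors also form a line. One can choose a fixed unit vector $e$ and a cofixed unit vector $\hat e$ with $\langle e,\hat e\rangle=n^{-1/2}$. The vector $e$ is cyclic and separating for $S$, and $\omega_e=\tau$ on $S$. The same holds for $\hat e$ and $\widehat S$. We have $\rho(\tau)=\theta_e$ and $L(\tau)=\theta_{\hat e}$. The counits are given by $x\hat e=\varepsilon(x)\hat e$ and $ye=\hat\varepsilon(y)e$.

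d) The formula $Uxe=\kappa(x)e$ defines a self-adjoint unitary which fixes $e$ and $\hat e$. We have $USU=S'$ and $U\widehat SU=\widehat S'$. For $T\in\mathcal L(\mathcal H\otimes\mathcal H)$, put
$$\widehat T=\Sigma(U\otimes1)\,T\,(U\otimes1)\Sigma .$$
Thus $T\mapsto\widehat T$ is the $*$-automorphism taking $a\otimes b$ to $b\otimes UaU$. The unitary $\widehat V$ is multiplicative, and
$$\widehat VV\widetilde V=\Sigma(1\otimes U),\qquad\text{where }\ \widetilde V=(U\otimes1)\Sigma V\Sigma(U\otimes1).$$

The multiplicative unitaries $\Sigma V^*\Sigma$ and $\widehat V$ have multiplicity $1$, with fixed vector $\hat e$ and cofixed vector $e$. For them the pair $(S,\widehat S)$ becomes $(\widehat S,S)$ and $(U\widehat SU,S)$ respectively.

**1.2. Lemma.** — *Let $x\in S$ and $y=\rho(\omega)\in\widehat S$.*

*a) We have $yxe=(\mathrm{id}\otimes\omega)(\delta(x))\,e$ and $\beta(x,y)=n^{1/2}\langle y^*\hat e,xe\rangle$.*

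*b) We have $\widehat VV(x\otimes1)=(1\otimes x)\widehat VV$ and $\widehat VV(1\otimes UyU)=(y\otimes1)\widehat VV$.*

*c) The multiplication maps from $S\otimes\widehat S$ and from $U\widehat SU\otimes S$ to $\mathcal L(\mathcal H)$ are bijective.*

*Proof.* a) Since $e$ is fixed, $V(xe\otimes\eta)=\delta(x)(e\otimes\eta)$ for all $\eta$. This gives the first formula. For the second, take the scalar product with $\hat e$ and note that $\omega_{\hat e,e}=n^{-1/2}\varepsilon$ on $S$.

b) We have $\widehat VV=\Sigma(1\otimes U)\widetilde V^*$, and $\widetilde V\in S'\otimes\widehat S$ commutes with $x\otimes1$ and with $1\otimes UyU$.

c) Slicing the first and third legs of the pentagon equation shows that $\widehat SS\subset\operatorname{span}S\widehat S$. This span therefore contains $S\theta_eS$, so it is all of $\mathcal L(\mathcal H)$. As $\dim(S\otimes\widehat S)=n^2$, the first map is bijective. Replace $V$ by $\widehat V$ to get the second. ∎

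## 2. Pre-subgroups and their algebras.

A *pre-subgroup* is a unit vector $f$ such that $\langle f,e\rangle>0$ and $V(f\otimes f)=f\otimes f$. Put $L_f=L(\omega_f)$, $\rho_f=\rho(\omega_f)$ and
$$H^f=\{\eta\,:\,V(f\otimes\eta)=f\otimes\eta\},\qquad H_f=\{\eta\,:\,V(\eta\otimes f)=\eta\otimes f\}.$$
Note that $f,\hat e\in H^f$ and $f,e\in H_f$.

**2.1. Lemma.** — *a) $L_f$ and $\rho_f$ are the orthogonal projections onto $H^f$ and $H_f$.*

*b) We have $L_fe=\langle f,e\rangle f$, $\ \rho_f\hat e=\langle f,\hat e\rangle f$, $\ \langle f,e\rangle\langle f,\hat e\rangle=n^{-1/2}$, $\ \kappa(L_f)=L_f$ and $Uf=f$.*

*c) We have $\dim H^f=n\langle f,e\rangle^2$ and $\dim H_f=n\langle f,\hat e\rangle^2$. In particular $\dim H^f\dim H_f=n$ (Lagrange's theorem).*

*Proof.* By the pentagon equation,
$$L_f^2=(\omega_f\otimes\omega_f\otimes\mathrm{id})(V_{12}^*V_{23}V_{12})=L_f .$$
An idempotent of norm at most $1$ is an orthogonal projection. Its range is $H^f$, because $\langle\eta,L_f\eta\rangle=\langle f\otimes\eta,V(f\otimes\eta)\rangle$ equals $\|\eta\|^2$ exactly when $\eta\in H^f$.

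Next, $\|L_fe\|^2=\tau(L_f)=\omega_f(\rho(\tau))=|\langle f,e\rangle|^2$. The component of $L_fe$ along $f$ is $\langle f,e\rangle f$, which already has this norm. Hence $L_fe=\langle f,e\rangle f$.

In the same way, $\rho_f$ is the projection onto $H_f$, $\tau(\rho_f)=|\langle f,\hat e\rangle|^2$ and $\rho_f\hat e=\langle f,\hat e\rangle f$. It follows that $n^{-1/2}=\langle e,\rho_f\hat e\rangle=\langle e,f\rangle\langle f,\hat e\rangle$. Finally $\kappa(L_f)=L_f^*=L_f$, so $U$ fixes $L_fe$, hence $f$. ∎

With the notation of [2], put
$$G_f=\{x\in S: xe\in H_f\},\qquad D_f=\{x\in S: xe\in UH_f\}=\kappa(G_f),$$
$$\widehat D_f=\{y\in\widehat S: y\hat e\in H^f\},\qquad \widehat G_f=\{y\in\widehat S: y\hat e\in UH^f\}.$$
The first two spaces have dimension $\dim H_f$, and the last two have dimension $\dim H^f$.

**2.2. Proposition.** — *a) These four spaces are unital $*$-algebras. We have $xf=\varepsilon(x)f$ for $x$ in $G_f$ or $D_f$, and $yf=\hat\varepsilon(y)f$ for $y$ in $\widehat D_f$ or $\widehat G_f$.*

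*b) For $k\in G_f$ and $l\in D_f$, we have $(1\otimes L_f)\delta(k)=k\otimes L_f$ and $\delta(l)(L_f\otimes1)=L_f\otimes l$.*

*c) $G_f$ commutes with $\widehat D_f$, and $D_f$ commutes with $U\widehat G_fU$.*

*Proof.* For $x\in S$ we have $V(xe\otimes f)=\delta(x)(e\otimes f)$. Now $f$ is proportional to $L_fe$, and $e\otimes e$ separates $S\otimes S$. Hence
$$x\in G_f\iff\delta(x)(1\otimes L_f)=x\otimes L_f. \tag{1}$$
So $G_f$ is a unital algebra, and applying $\varepsilon\otimes\mathrm{id}$ gives $xf=\varepsilon(x)f$ for $x\in G_f$. By 1.2.a), $G_f$ is also the space of fixed points of the positive map $(\mathrm{id}\otimes\omega_f)\circ\delta$, so it is self-adjoint. Taking adjoints in (1) gives the first formula of b). The second follows by applying $\kappa\otimes\kappa$ and the flip.

By 2.1.b), $f$ is also a pre-subgroup of $\Sigma V^*\Sigma$ and of $\widehat V$. Passing to $\Sigma V^*\Sigma$ exchanges $G_f$ and $\widehat D_f$, which proves a) for $\widehat D_f$.

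Let $k\in G_f$ and $q\in\widehat D_f$. Multiplying the first formula of b) by $V$ on the right, we see that $k\otimes1$ commutes with $(1\otimes L_f)V$. By 1.2.a), $q=\rho(\omega)$ with $\omega=n^{1/2}\omega_{q^*\hat e,e}$. Since $q^*\hat e\in H^f$, we have $\omega=\omega(L_f\,\cdot)$. Hence $q=(\mathrm{id}\otimes\omega)((1\otimes L_f)V)$, which commutes with $k$.

Finally, passing to $\widehat V$ turns $(H^f,H_f)$ into $(UH_f,H^f)$. It therefore turns $(G_f,\widehat D_f)$ into $(U\widehat G_fU,D_f)$. As $U$ fixes $e$ and $f$, the remaining assertions follow. ∎

## 3. A factorization of $V$.

In this paragraph and the next, $f$ and $g$ are pre-subgroups such that $\langle f,g\rangle=n^{-1/2}$.

**3.1. Lemma.** — *We have $\rho_fg=\langle e,g\rangle e$ and $\rho_gf=\langle e,f\rangle e$. Moreover,*
$$\dim G_f=\dim\widehat G_g,\qquad\dim D_g=\dim\widehat D_f,\qquad\dim G_f\dim D_g=n .$$

*Proof.* By 2.1.b),
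$$\mathrm{Tr}(L_fL_g)=n\langle L_fe,L_ge\rangle=n^{1/2}\langle f,e\rangle\langle g,e\rangle,\qquad \mathrm{Tr}(\rho_f\rho_g)=n^{1/2}\langle f,\hat e\rangle\langle g,\hat e\rangle,$$
and the product of these two numbers is $1$. Each is at least $1$, since $L_f,L_g\ge\theta_{\hat e}$ and $\rho_f,\rho_g\ge\theta_e$. So both equal $1$.

The projections $\rho_f-\theta_e$ and $\rho_g-\theta_e$ are then orthogonal to each other, that is, $\rho_f\rho_g=\rho_g\rho_f=\theta_e$. Apply this to $g$ and to $f$ to get the first assertion. By 2.1.c), $\dim H_f\dim H_g=n\,\mathrm{Tr}(\rho_f\rho_g)^2=n$. Lagrange's theorem gives the other two equalities. ∎

**3.2. Proposition.** — *a) For $k\in G_f$, $l\in D_g$, $p\in\widehat G_g$ and $q\in\widehat D_f$, we have*
$$\beta(kl,pq)=\beta(k,p)\,\beta(l,q).$$

*b) The restrictions of $\beta$ to $G_f\times\widehat G_g$ and to $D_g\times\widehat D_f$ are nondegenerate.*

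*Proof.* The projection $R_g=UL_gU$ onto $UH^g$ commutes with $S$, and $R_ge=L_ge=\langle g,e\rangle g$.

a) Since $q^*\hat e\in H^f$ and $p^*\hat e\in UH^g$, lemma 1.2.a) gives $\beta(L_fx,q)=\beta(x,q)$ and $\beta(xL_g,p)=\beta(x,p)$ for all $x\in S$. By 2.2.b), we obtain
$$\begin{aligned}\beta(kl,pq)&=(\beta\otimes\beta)\big((1\otimes L_f)\,\delta(k)\,\delta(l)\,(L_g\otimes1),\ p\otimes q\big)\\&=(\beta\otimes\beta)(kL_g\otimes L_fl,\ p\otimes q)=\beta(k,p)\,\beta(l,q).\end{aligned}$$

b) The dimensions agree by 3.1, so it suffices to test the first variable.

If $\beta(k,\widehat G_g)=0$, then $R_gke=0$, hence $kg=0$. As $k^*ke\in H_f$, lemma 3.1 gives
$$0=\langle g,k^*ke\rangle=\langle\rho_fg,k^*ke\rangle=\langle g,e\rangle\|ke\|^2,$$
so $k=0$.

If $\beta(l,\widehat D_f)=0$, then $L_fle=0$, hence $L_fl=0$ and $l^*f=0$. As $ll^*e\in UH_g$, we get
$$0=\langle f,ll^*e\rangle=\langle U\rho_gUf,ll^*e\rangle=\langle f,e\rangle\|l^*e\|^2,$$
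so $l=0$. ∎

Choose dual bases $(k_i)$, $(p_i)$ of $G_f$, $\widehat G_g$, and dual bases $(l_j)$, $(q_j)$ of $D_g$, $\widehat D_f$. Put
$$X=\sum_ip_i\otimes k_i\in\widehat G_g\otimes G_f,\qquad Y=\sum_jq_j\otimes l_j\in\widehat D_f\otimes D_g .$$

**3.3. Proposition.** — *a) We have $V=XY$.*

*b) $X$ is the identity on $g\otimes\mathcal H$ and on $\mathcal H\otimes f$, and $Y$ is the identity on $f\otimes\mathcal H$ and on $\mathcal H\otimes g$.*

*c) $X$ and $Y$ are unitary.*

*Proof.* a) The families $(k_il_j)$ and $(p_iq_j)$ are biorthogonal by 3.2.a), and each has $n$ elements by 3.1. They are therefore dual bases of $S$ and $\widehat S$, and $V=\sum p_iq_j\otimes k_il_j=XY$.

b) We have $\hat\varepsilon=\beta(1,\cdot)$ and $\varepsilon=\beta(\cdot,1)$. By 2.2.a),
$$X(g\otimes\eta)=g\otimes\sum_i\beta(1,p_i)k_i\eta=g\otimes\eta,$$
since $1\in G_f$. The three other cases are proved in the same way.

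c) By a), $X$ and $Y$ are invertible and $X^*X=(YY^*)^{-1}$. This element belongs to both $\widehat G_g\otimes G_f$ and $\widehat D_f\otimes D_g$, hence to $(\widehat G_g\cap\widehat D_f)\otimes(G_f\cap D_g)$.

We saw in a) that multiplication is injective on $G_f\otimes D_g$. So any $x\in G_f\cap D_g$ satisfies $x\otimes1=1\otimes x$, and is a scalar. Likewise $\widehat G_g\cap\widehat D_f=\mathbf C$. Thus $X^*X$ is a scalar, which equals $1$ by b). ∎

## 4. The "bicrossed product".

As in [2], put
$$A_{f,f}=\operatorname{span}\{UqU\,k:\ q\in\widehat D_f,\ k\in G_f\},\qquad B_{g,g}=\operatorname{span}\{lp:\ l\in D_g,\ p\in\widehat G_g\}.$$

**4.1. Theorem** (*cf.* [2, th. 6.2]). — *There is exactly one multiplicative unitary $W$ on $\mathcal H$ of multiplicity $1$ having $g$ as a fixed vector, $f$ as a cofixed vector, $A_{f,f}$ as its algebra $S$, and $B_{g,g}$ as its algebra $\widehat S$. It is given by*
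$$W=\widehat YX=\sum_{i,j}l_jp_i\otimes Uq_jU\,k_i .$$

The operator $W=\widehat YX$ is unitary by 3.3.c). We begin with the pentagon equation.

**4.2. Proposition.** — *We have $W_{12}W_{13}W_{23}=W_{23}W_{12}$.*

*Proof.* Put $Z=\widehat YV$, so that $W=ZY^*$. Since $\widehat V=\widehat X\widehat Y$, we also have $Z=\widehat X^*\,\widehat VV$.

By 2.2.c), the operator $\widehat X\in G_f\otimes U\widehat G_gU$ commutes with $1\otimes D_g$ and with $\widehat D_f\otimes1$. Lemma 1.2.b) then gives
$$(1\otimes l)Z=Z(l\otimes1)\quad(l\in D_g),\qquad(q\otimes1)Z=Z(1\otimes UqU)\quad(q\in\widehat D_f).$$
As $Y=\sum q_j\otimes l_j$ and $\widehat Y=\sum l_j\otimes Uq_jU$, it follows that
$$Y_{12}Z_{13}=Z_{13}\widehat Y_{23},\qquad Y_{13}Z_{23}=Z_{23}Y_{12},\qquad\widehat Y_{23}Z_{12}=Z_{12}\widehat Y_{13}. \tag{2}$$

The first two relations yield
$$\begin{aligned}W_{12}W_{13}W_{23}&=Z_{12}\,(Y_{12}^*Z_{13})\,(Y_{13}^*Z_{23})\,Y_{23}^*\\&=Z_{12}Z_{13}\,\widehat Y_{23}^*Z_{23}\,Y_{12}^*Y_{23}^*\\&=Z_{12}Z_{13}V_{23}\,Y_{12}^*Y_{23}^* .\end{aligned}$$

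On the other hand, $V_{23}$ commutes with $\widehat Y_{12}$, because $\widehat S$ commutes with $U\widehat SU$. Also $Y_{23}$ commutes with $W_{12}$, because $\widehat D_f$ commutes with $U\widehat SU$ and with $G_f$. The pentagon equation for $V$ and the third relation of (2) now yield
$$\begin{aligned}W_{23}W_{12}&=\widehat Y_{23}\widehat Y_{12}\,V_{23}V_{12}\,Y_{12}^*Y_{23}^*\\&=\widehat Y_{23}Z_{12}\,V_{13}V_{23}\,Y_{12}^*Y_{23}^*\\&=Z_{12}Z_{13}V_{23}\,Y_{12}^*Y_{23}^* .\end{aligned}$$
∎

*Proof of theorem 4.1.* By 1.2.c), the families $(l_jp_i)$ and $(Uq_jU\,k_i)$ are linearly independent, so they are bases of $B_{g,g}$ and $A_{f,f}$. The slices $(\omega\otimes\mathrm{id})(W)$ therefore fill $A_{f,f}$, and the slices $(\mathrm{id}\otimes\omega)(W)$ fill $B_{g,g}$.

By 3.3.b) and $Uf=f$, both $X$ and $\widehat Y$ are the identity on $g\otimes\mathcal H$ and on $\mathcal H\otimes f$. So $g$ is fixed and $f$ is cofixed for $W$.

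Let $\xi$ be any fixed vector of $W$. A slice $(\mathrm{id}\otimes\omega)(W)$ acts on both $g$ and $\xi$ by the scalar $\omega(1)$. By 2.1.b), $\rho_g\in\widehat G_g$ and $L_g\in D_g$, so these two projections belong to $B_{g,g}$. They fix $g$, hence they fix $\xi$. In particular $\xi=ke$ for some $k\in G_g$. Applying $\varepsilon\otimes\mathrm{id}$ in 2.2.b) gives $L_gk=\varepsilon(k)L_g$, so
$$\xi=L_gke=\varepsilon(k)L_ge\in\mathbf Cg .$$
The multiplicity of $W$ is thus $1$.

Finally, let $W'$ be any multiplicative unitary with the stated properties. By 1.1.b) and 1.2.a), applied to $W'$, it is the canonical element of the pairing $(a,b)\mapsto n^{1/2}\langle f,bag\rangle$ on $A_{f,f}\times B_{g,g}$. Hence $W'=W$. ∎

## 5. Complements.

**5.1. Example.** — Let $\Gamma$ be a finite group, and let $V$ permute the basis of $\ell^2(\Gamma\times\Gamma)$ by $(a,b)\mapsto(ab^{-1},b)$. Let $f$ and $g$ be the normalized characteristic functions of two subgroups $\Gamma_1$ and $\Gamma_2$. The condition $\langle f,g\rangle=|\Gamma|^{-1/2}$ says that each $b\in\Gamma$ is uniquely a product $\pi_2(b)\pi_1(b)$ with $\pi_i(b)\in\Gamma_i$. Then
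$$X:(a,b)\mapsto(a\,\pi_2(b)^{-1},b),\qquad Y:(a,b)\mapsto(a\,\pi_1(b)^{-1},b),\qquad\widehat Y:(a,b)\mapsto(a,\pi_1(a)\,b).$$
So $W$ is the permutation $(a,b)\mapsto(c,\pi_1(c)b)$ with $c=a\,\pi_2(b)^{-1}$. This is the classical bicrossed product.

**5.2. Remark.** — The finiteness of the set of pre-subgroups [2, cor. 3.6] can also be read off lemma 2.1. Let $f,g$ be arbitrary pre-subgroups and put $T=L(\omega_{f,g})$. As in [2, prop. 3.5], the pentagon equation gives $T^2=\langle f,g\rangle T$. Moreover,
$$\mathrm{Tr}\,T=n\,\omega_{f,g}(\rho(\tau))=(\dim H^f\dim H^g)^{1/2}>0 .$$
Hence $\langle f,g\rangle\ne0$ and $T/\langle f,g\rangle$ is an idempotent, so that
$$\langle f,g\rangle=\frac{(\dim H^f\dim H^g)^{1/2}}{\operatorname{rank}T}.$$
The distances between pre-subgroups thus take only finitely many values. By compactness of the unit sphere, there are finitely many pre-subgroups. For an explicit bound, see [1].
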